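# Quantum error correction obeys Rent's rule

Claude

*Autonomous unpublished manuscript*

## Tight bounds on the interface between a qubit plane and its decoder

# Table of Contents

1. Introduction
2. Interface cost means bits read plus nonlinear gates
3. Hidden Erasures: From noise to linear algebra
4. Functional Specialization: The cost of a Clifford-only memory
5. Physical Locality: The cost of a planar code
6. Combining the Bounds: Overall readout design and cost

# Abstract

The architecture blueprint of Hoefler and Troyer budgets one or two readout bits per physical qubit per cycle and absorbs this stream in local hardware. We determine how much of that cost is unavoidable. Our measure counts the bits read from a qubit plane together with the nonlinear operations performed inside it. Storing $k$ logical qubits for $T$ steps, at physical error rate $p$ and with failure probability $\delta$, costs $\Theta(p(k+\log(pT/\delta)))$ per step for long runs. The lower bound holds for every code, connectivity and adaptive control strategy. For stabilizer codes with local checks in two dimensions, the optimal cost at fixed $p$ rises to $\Theta(k\log^2(T/\delta))$. This extends the Bravyi–Poulin–Terhal tradeoff from the number of qubits to the number of parities that the decoder reads. Our method also sharpens the known $O(\log^2N)$ bound on the memory time of noisy Clifford circuits to the optimal $O(\log N)$.

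### Key insights and principles

1. Readout and local nonlinear logic draw on one budget, which is linear in the number of logical qubits.
2. The budget is set by the rate at which errors occur. Reading every qubit in every cycle exceeds it by a factor of order $1/p$.
3. A code with planar checks pays a squared logarithm per logical qubit, even if its syndrome is compressed by long-range parities.

# 1 Introduction

Hoefler and Troyer [1] organize the lower layers of a quantum computer around Rent's rule, which relates the terminals of a subsystem to its size [2]. Their strawman machine emits 1–2 Tbit/s of measurement results. They argue that multiplexing eases the wiring of this stream and that hardened local decoders should absorb it. These figures describe one design, and they leave open whether a different design could need far less.

Several techniques suggest that it might. Control signals can be shared [3] or largely generated on the chip [4]. Local decoders reduce what leaves the chip [5,6], and compressed schedules keep the code distance while measuring few checks [7,8]. Judging these techniques requires a lower bound that survives a change of code and a change of placement.

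Two recent results come closest. Nelson, Rajakumar and Gullans [9] show that a noisy Clifford circuit with resets forgets its input after $O(\log^2N)$ layers on $N$ qubits. Thus some non-Clifford resource is necessary, but their theorem gives no rate. Scavino Alfaro [10] shows that a distance-$d$ surface code at fixed noise needs $\Theta(d\log(dT/\delta))$ adaptively chosen parities per round, and deduces a lower bound on AND gates. That result concerns one code. Other recent bounds concern the supply of fresh qubits [11] or the number of physical qubits [12], and an exchange between magic and measurements in error correction is studied in [13].

We find the optimal rate over all codes and protocols, and separately over all stabilizer codes with planar checks. Section 2 states the results. Section 3 develops the common tools, Sections 4 and 5 give the proofs, and Section 6 returns to the strawman machine.

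# 2 Interface cost means bits read plus nonlinear gates

A **qubit plane** has $N$ qubits and is attached to a noiseless classical **controller** of unlimited power. An arbitrary noiseless encoder loads $k\ge1$ logical qubits into the plane. The plane then passes through $T$ **slices** of noise. In each slice every qubit independently suffers an $X$ flip with probability $p$ and a $Z$ flip with probability $p$. Finally, an arbitrary noiseless decoder receives the plane and the controller's records. The protocol has **error** $\delta$ if the resulting channel has entanglement fidelity at least $1-\delta$.

Between consecutive slices lies a **step**. In a step the controller applies noiseless operations to the plane and to any number of scratch qubits, which are discarded when the step ends. It may choose each operation using its own coins and everything reported so far. We count cost in **taps**:

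- **Free operations** are preparing fresh qubits in any state, applying Clifford unitaries of any size, and discarding qubits. They include unreported Pauli measurements, XOR logic, and Pauli corrections controlled by parities.
- **A read** measures one qubit destructively in the $Z$ basis and reports the outcome. It costs one tap.
- **Any other operation** on $j$ qubits, with or without a reported outcome, costs $2j$ taps.

A classical AND gate costs at most one tap: read one input, after which the gate is linear in the other (as in [10]). Let $m$ be the expected total number of taps on a maximally mixed input, and let $b=m/T$.

Additional independent Pauli noise can be generated by free operations, so our lower bounds also cover depolarizing and circuit-level noise. They apply to any processor that can hold its logical qubits idle.

**Theorem 1 (optimal interface rate).** *Let $p\le1/4$ and $\delta\le1/8$.*

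*(a) If $T\ge(4/p)\ln(4N)$, every protocol with error $\delta$ satisfies*

$$b\ \ge\ \max\Big\{\frac{pk}{3},\ \frac{p}{128}\ln\frac{pT}{64\delta}\Big\}.$$

*(b) There are constants $p_0,C>0$ such that, for $p\le p_0$ and $T\ge1/p$, error $\delta$ is achievable with*

$$N\le C\big(k+\ln(pT/\delta)\big),\qquad b\le Cp\big(k+\ln(pT/\delta)\big).$$

*This protocol uses only one- and two-qubit Clifford gates, resets and reads, each of which may fail independently with probability $O(p)$.*

The two parts match up to a constant factor in all four parameters.

A cold stage may also contain **latches**: noiseless classical bits that persist between steps and support free XOR logic. The controller and the final decoder learn their values only through taps. Latches allow syndromes to be compressed over time, but the linear law remains.

**Theorem 2 (latches).** *For $p\le1/2$ and any number of latches, error $\delta$ requires*

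$$b\ \ge\ 2(1-2\delta)\,pk-2N/T.$$

For the third result, call a stabilizer code **planar** if its qubits occupy the sites of a rectangle in $\mathbb Z^2$, at most $\rho$ per site, and each generator lies in a $2\times2$ square of sites. Any bounded check range can be brought to this form by grouping sites.

In a **memory experiment**, the code passes through $T$ slices and its syndrome is recorded perfectly after each. The decoder adaptively queries arbitrary parities of the whole record. It must then say which of $2k$ fixed generating logical operators anticommute with the accumulated error. Let $B$ be its expected number of queries divided by $T$. As above, an AND gate can be replaced by one query.

**Theorem 3 (planar codes).** *Let $p\le1/2$, $\delta\le1/8$ and $T\ge2$. There is a constant $c_\rho>0$ such that, for every planar code with $k$ logical qubits, failure probability at most $\delta$ requires*

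$$B\ \ge\ c_\rho\,pk\left(\frac{\ln(T/12\delta)}{\ln(2/p)}\right)^2-\frac{2k}{T}.$$

At fixed small $p$, a set of $k$ surface-code patches of distance $O(\log(kT/\delta))$ achieves error $\delta$ when every check is read [14]. The optimum is therefore $\Theta(k\log^2(T/\delta))$ for all sufficiently large $T\ge k$.

# 3 Hidden Erasures: From noise to linear algebra

A **position** is a choice of slice, qubit and flip type. The faults form a vector $x\in\mathbb F_2^{2NT}$ with independent entries. The **transcript** $\tau$ consists of the controller's coins and all reports.

## 3.1 Erasures that the controller cannot see

Flip noise is a mixture of erasures. The difficulty is that an adaptive controller learns about the faults as it runs. We therefore work with erased positions that are chosen independently of the faults.

**Lemma 1.** *Let $p\le1/2$. Let $S$ be independent of $(x,\tau)$ and contain each position independently with probability at most $p$. There is a random set $E\supseteq S$ such that, given $E$, the vector $x$ is uniform among the vectors supported in $E$.*

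*Proof.* Use fresh randomness to enlarge $S$ to a set $S'$ containing each position independently with probability $p/(1-p)$. Put $E=\operatorname{supp}x\cup S'$. For a position $e$, the events $\{x_e=1\}$ and $\{x_e=0,\ e\in E\}$ both have probability $p$. Different positions are independent. ∎

For a binary matrix $A$ with one column per position, let $A[S]$ be the span of the columns in $S$. Call a position **exposed** if its column lies outside $A[S]$. The next lemma is the matroid form of the Karger–Klein–Tarjan sampling lemma [15].

**Lemma 2.** *If $S$ contains each position independently with probability $q$, the expected number of exposed positions is at most $\operatorname{rank}(A)/q$.*

*Proof.* Scan the columns in order. Call a column new if it lies outside the span of the earlier columns that belong to $S$. Every exposed column is new. Given the past, a new column belongs to $S$ with probability $q$, and in that case it raises the dimension of the span by one. Hence $q$ times the expected number of new columns is at most the rank. ∎

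Since $S$ is independent of $\tau$, Lemma 2 applies even when $A$ depends on the transcript.

## 3.2 Every slice is a bottleneck

Fixing $\tau$ fixes the sequence of operations. Let $\Phi_{\tau,x}$ be the completely positive map from logical input to logical output for transcript $\tau$ and faults $x$, weighted by the probability of the coins. We treat a latch as a qubit that is dephased in each slice, suffers no flips, and is discarded before the final decoder.

Push a fault vector $w$ forward as a Pauli operator. Conjugate it through Clifford gates and drop it on discarded qubits. Along the way, make the following records:

- At a read, record its $X$ component on the measured qubit.
- At any other counted operation on $j$ qubits, record and delete its $2j$ components there.
- After the last slice, record its $2N$ components on the plane.

The records form a linear function $A_\tau w$ with $m(\tau)+2N$ coordinates, where $m(\tau)$ is the number of taps in $\tau$.

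If $A_\tau w=0$, the pushed operator commutes with every read. It is also trivial at every other counted operation and at the decoder. Pauli channels commute with one another, so

$$A_\tau w=0\quad\Longrightarrow\quad\Phi_{\tau,x+w}=\Phi_{\tau,x}\quad\text{for all }x.\tag{1}$$

Let $V_t$ be the span of the columns of $A_\tau$ in slice $t$, and define

$$a_t=\dim\big((V_t+A_\tau[E])/A_\tau[E]\big).$$

**Lemma 3.** *A protocol with error $\delta$ satisfies $\Pr[a_t<2k\text{ for some }t]\le2\delta$.*

*Proof.* Fix $(\tau,E)$ and let $\Phi$ be the average of $\Phi_{\tau,x}$ over $x$ supported in $E$. Let $G$ be the space of Pauli operators $v$ in slice $t$ with $A_\tau v\in A_\tau[E]$. It has codimension $a_t$.

For $v\in G$, choose $w$ supported in $E$ with $A_\tau w=A_\tau v$. By (1), inserting $v$ has the same effect as replacing $x$ by $x+w$, which preserves the average. So $\Phi$ is unchanged if we apply a uniformly random element of $G$ in slice $t$.

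The symplectic complement of $G$ has dimension $a_t$. After a Clifford change of basis, it is generated by $X$ and $Z$ on $\alpha$ qubits and by $Z$ on $\beta$ others, where $2\alpha+\beta=a_t$. A random element of $G$ then leaves the $\alpha$ qubits alone, dephases the $\beta$ qubits, and completely depolarizes the rest. The latches are dephased as well. Hence $\Phi$ has Kraus operators $K$ of rank at most $2^\alpha$.

Since $|\operatorname{Tr}K|^2\le\operatorname{rank}(K)\operatorname{Tr}K^\dagger K$, the contribution of $\Phi$ to the entanglement fidelity is

$$4^{-k}\sum_K|\operatorname{Tr}K|^2\ \le\ \min\{1,2^{\alpha-k}\}\cdot2^{-k}\sum_K\operatorname{Tr}K^\dagger K\ =\ \min\{1,2^{\alpha-k}\}\Pr[\tau\mid E].$$

If $a_t<2k$, the factor in front is at most $1/2$. Summing over $\tau$ and averaging over $E$ proves the claim. ∎

# 4 Functional Specialization: The cost of a Clifford-only memory

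Throughout this section, $S$ contains each position with probability $p$.

## 4.1 The lower bound

### 4.1.1 Taps as tokens

Assume that there are no latches. Condition on $\tau$ and examine the slices in the order $T,T-1,\dots,1$. Let $K_t$ be the span of the columns of $S$ in slices $t,\dots,T$, with $K_{T+1}=0$. Put

$$y_t=\dim\big((V_t+K_{t+1})/K_{t+1}\big),\qquad u_t=\dim\big((V_t+K_t)/K_t\big).$$

Then $a_t\le u_t$ and $y_T\le2N$. Let $m_t$ be the number of taps between slices $t$ and $t+1$. Pushing a Pauli operator through that step produces $m_t$ records and a Pauli operator in slice $t+1$. Therefore

$$y_t\le u_{t+1}+m_t.\tag{2}$$

Now consider a process of **tokens**. We create $2N$ initial tokens just before examining slice $T$, and $m_t$ tap tokens just before examining slice $t$. Each slice kills each living token independently with probability $p$. Let $Q_t$ be the number alive after slice $t$ is examined.

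We can couple the two processes so that

$$a_t\le u_t\le Q_t\quad\text{for all }t.\tag{3}$$

Indeed, by (2) and induction, at least $y_t$ tokens enter slice $t$. Choose $y_t$ columns of that slice that are independent modulo $K_{t+1}$, and assign them to distinct tokens. Kill such a token exactly when its column belongs to $S$, and use fresh coins for the other tokens. Each assigned token that dies lowers the dimension by one, which gives (3).

### 4.1.2 The capacity term

Lemma 3 and (3) show that $Q_t\ge2k$ with probability at least $3/4$. So $\mathbb EQ_t\ge3k/2$ for every $t$.

A tap token survives at most $1/p$ slices in expectation. The expected number of initial tokens that survive $T/2$ slices is at most $2Ne^{-pT/2}\le1/2$. Summing over $t\le T/2$ gives

$$\tfrac32k\lfloor T/2\rfloor\ \le\ m/p+\tfrac12\lfloor T/2\rfloor.$$

Hence $m\ge pkT/3$. In particular, $m\ge1$.

### 4.1.3 The reliability term

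Put $\ell=\lceil1/p\rceil$ and $J=\lfloor T/2\ell\rfloor$. The hypotheses imply $J\ge pT/4$. Divide slices $1,\dots,J\ell$ into $J$ windows of $\ell$ slices.

Let $z_j$ count the tokens that enter at least one slice of window $j$. Given $\tau$, this number is known when we reach the window. We say that the window **empties** if $Q_t=0$ for some $t$ in it.

A token that has faced $i$ slices of the window is dead with probability $1-(1-p)^i$, independently of the others. Moreover,

$$\sum_{i\ge1}-\ln\big(1-(1-p)^i\big)=\sum_{h\ge1}\frac{1}{h\,((1-p)^{-h}-1)}\le\sum_{h\ge1}\frac1{h^2p}<\frac2p.$$

Thus, given the past, the values $-\ln\Pr[Q_t=0]$ sum over the window to at most $2z_j/p$. One of its $\ell\ge1/p$ slices has value at most $2z_j$. So the window empties with conditional probability at least $e^{-2z_j}$.

A token survives a full window with probability at most $1/e$. A tap token is therefore counted in at most $1+1/(1-e^{-1})<3$ windows in expectation. The initial tokens contribute at most $1$ in total. This gives

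$$\mathbb E\sum_jz_j\le3m+1\le4m.$$

Call a window **light** if $z_j\le16m/J$. By Markov's inequality, with probability at least $1/2$ there are at least $J/2$ light windows.

Let $f$ be the probability that some window empties. Lemma 3 and (3) give $f\le2\delta\le1/4$. For each $i\le\lceil J/2\rceil$, we reach the $i$-th light window with no earlier window having emptied with probability at least $1/2-f\ge1/4$. That window then empties with probability at least $e^{-32m/J}$. These events are disjoint for different $i$, so

$$2\delta\ \ge\ f\ \ge\ \frac J8\,e^{-32m/J}.$$

Hence $m\ge(J/32)\ln(J/16\delta)$. Together with $J\ge pT/4$, this proves Theorem 1(a). ∎

## 4.2 A matching construction

The construction combines two known ideas: correcting only as often as the noise requires [16], and single-shot decoding. We use the following result of Gu et al. [17, Sections 2.3 and 3.2].

Quantum Tanner codes have constant rate, bounded check weights and qubit degrees, and lengths $n$ that grow geometrically. They have a decoder and constants $\gamma_0,\beta>0$ with the following property, for $X$ and $Z$ errors separately. If the data error has weight at most $\gamma_0n$ modulo stabilizers, and $j\le\gamma_0n$ syndrome bits are wrong, then the residual error has weight at most $\beta j$ modulo stabilizers.

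*Proof of Theorem 1(b).* Work in periods of $\lfloor c/p\rfloor$ steps, for a small constant $c$. Measure each check once per period with its own ancilla. To schedule the measurements, color the checks with $O(1)$ colors so that checks of equal color are disjoint. Process the colors one after another, in batches of $O(1+pn)$ checks. This fits into a period when $p\le p_0$. The controller decodes once per period and tracks its corrections in software.

Overlapping checks are never measured at the same time. So each fault corrupts $O(1)$ data qubits and $O(1)$ outcomes. Suppose that a period has at most $\gamma n$ faults. Then it creates at most $C_1\gamma n$ data errors. Its reported syndrome differs in at most $C_1\gamma n$ bits from the syndrome of the error present at its start.

Choose $\gamma$ so that $(\beta+1)C_1\gamma\le\gamma_0$. By induction, the error after every such period has weight at most $\gamma_0n$ modulo stabilizers. The final noiseless decoding has $j=0$ and removes it.

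A period has $O(cn/p)$ fault locations. For small $c$, the expected number of faults is at most $\gamma n/6$. A Chernoff bound then limits the probability of more than $\gamma n$ faults to $2^{-\gamma n}$. There are $O(pT)$ periods, so a code of length $n=O(k+\ln(pT/\delta))$ suffices. Each period uses $O(n)$ reads, giving $b=O(pn)$. ∎

The peak rate is $O(1+pn)$ reads per step, so the saving applies to the number of readout lines as well as to their average load.

## 4.3 Latches do not remove the linear term

*Proof of Theorem 2.* Slice $t$ contains at least $a_t$ exposed positions, because $S\subseteq E$. By Lemma 3, with probability at least $1-2\delta$ there are at least $2kT$ exposed positions in total. By Lemma 2, their expected number is at most $(m+2N)/p$. Hence $m+2N\ge2(1-2\delta)pkT$. ∎

## 4.4 A plane with no taps

The theorem of [9] gives trace-norm distance at most $\varepsilon$ between any two outputs after depth $O(\gamma^{-1}\log N\log(N/\varepsilon))$. The token process removes the extra logarithm.

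**Corollary 4.** *Let $\Phi$ be a circuit of $T$ layers of Clifford gates and resets on $N$ qubits. After each layer, let each qubit be completely depolarized with probability $\gamma$. Then for all inputs $\sigma,\sigma'$,*

$$\|\Phi(\sigma)-\Phi(\sigma')\|_1\le4Ne^{-\gamma T/4}.$$

*Proof.* This noise consists of independent $X$, $Y$ and $Z$ flips with $(1-2p)^2=1-\gamma$, so $\gamma/4\le p\le1/2$. Absorb the $Y$ flips into the free operations. There are no taps, so (3) gives $\Pr[a_1>0]\le2N(1-p)^T$. If $a_1=0$, the proof of Lemma 3 shows that we may completely depolarize the plane in slice 1. The output given $E$ is then independent of the input. Otherwise the distance is at most $2$. ∎

Depth $4\gamma^{-1}\ln(4N/\varepsilon)$ therefore suffices. For $\gamma\le1/2$ this is optimal up to a constant. Under idling, $|0^N\rangle$ and $|1^N\rangle$ remain distinguishable by majority vote until $(1-\gamma)^T$ is of order $N^{-1/2}$, and even one qubit retains distance $2(1-\gamma)^T$.

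# 5 Physical Locality: The cost of a planar code

Bravyi, Poulin and Terhal [18] prove that a planar code satisfies $kd^2=O(n)$. For Theorem 3 we need a version that counts only the exposed sites, however unevenly they are distributed.

## 5.1 A tradeoff for marked sites

**Lemma 5.** *Mark $W$ sites of a planar code. If every nontrivial logical operator acts on at least $r\ge1$ marked sites, then $kr^2=O(\rho W)$.*

Marking every site recovers the bound of [18] for stabilizer codes. The proof combines the cleaning argument of [18,19] with recursive separators, as used for codes in [20]. It treats heavily marked boundaries in the manner of Frederickson's planar divisions [21].

### 5.1.1 Counting logical operators in a region

For a set $X$ of sites, let $w(X)$ count its marked sites. Let $\partial X$ be the set of sites outside $X$ at $\ell_\infty$ distance one from it. Let $g(X)$ be the dimension of the space of logical classes with a representative supported in $X$.

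The whole lattice has $g=2k$, and $g(X)=0$ whenever $w(X)<r$. Two sets are **separated** if their distance is at least two. We use three facts.

1. **Deleting sites.** We have $g(X\cup Y)\le g(X)+2\rho|Y|$, because acting trivially on $Y$ imposes at most $2\rho|Y|$ linear conditions.
2. **Separated sets.** If $X$ and $Y$ are separated, then $g(X\cup Y)\le g(X)+g(Y)$. No generator meets both sets, so a logical operator on their union is a product of one on each.
3. **Cleaning.** If $X\subseteq R$, then $g(R)\le g(X)+g((R\cup\partial X)\setminus X)$.

To prove the third fact, take the classes in $R$ that commute with all classes in $X$. They form a subspace of codimension at most $g(X)$. For a representative $P$ of such a class, $P|_X$ commutes with every operator on $X$ that commutes with the stabilizer. Taking symplectic complements, $P|_X$ is the restriction of a product of generators that meet $X$. Multiplying by that product moves $P$ into $(R\cup\partial X)\setminus X$.

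Now let $R$ be a rectangle, and let $\Sigma$ be a union of full rows and columns of $R$. Removing $\Sigma$ leaves separated rectangles $R_i$, with $\partial R_i\subseteq\Sigma\cup\partial R$. Facts 2 and 3 give

$$g(R)\le g(\Sigma\cup\partial R)+\sum_ig(R_i).\tag{4}$$

If $\Sigma$ is one line or is empty, we also have

$$g(\Sigma\cup\partial R)\le12\rho+6\rho\,w(\Sigma\cup\partial R)/r.\tag{5}$$

To see this, first consider a set $Y$ with at most three sites per row. Sweep its rows, and delete a row whenever the number of marks since the last deletion reaches $r$. At most $w(Y)/r$ rows are deleted. The remaining blocks are separated and have fewer than $r$ marks each. Thus $g(Y)\le6\rho w(Y)/r$, and the same holds with columns in place of rows.

For (5), suppose by symmetry that $\Sigma$ is a column or is empty. Delete the at most six sites of $\Sigma\cup\partial R$ that lie in the first and last rows of $R$. What remains is a vertical part and a horizontal part. They are separated, and the sweeping bound applies to each.

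### 5.1.2 Balanced cuts and small rectangles

**Every rectangle with $w\ge1$ marks has a line containing at most $\sqrt{2w}$ marks and leaving at most $7w/8$ marks on each side.** Call a row or column central if it has the second property. The noncentral columns contain fewer than $w/4$ marks, and so do the noncentral rows. More than $w/2$ marked sites therefore lie in both a central row and a central column. So one direction has more than $\sqrt{w/2}$ central lines, and the lightest of them works. We call it a **balanced cut**.

It follows that

$$w(\partial R)+22\sqrt{w(R)}<r\quad\Longrightarrow\quad g(R)=0.\tag{6}$$

We induct on $w(R)$; the case $w(R)=0$ is immediate. For a balanced cut $\Sigma$, the set $\Sigma\cup\partial R$ has fewer than $r$ marks. Both remaining rectangles satisfy the hypothesis of (6), since $\sqrt2+22\sqrt{7/8}<22$. Now apply (4).

Next, assume $r\ge100$ and put $M=(r/100)^2$. We claim that

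$$w(R)\le M\quad\Longrightarrow\quad g(R)=O(\rho)\big(1+w(\partial R)/r\big).\tag{7}$$

Put $h=\lceil r/100\rceil$. List the columns of $R$, other than its first and last, that have a marked site of $\partial R$ directly above or below them. Divide the list into consecutive groups of $h$, ignoring an incomplete final group. From each group choose the column with the fewest marks. Do the same for rows, and let $\Sigma$ be the union of the chosen lines. There are at most $w(\partial R)/h$ lines, and $w(\Sigma)\le2M/h\le r/50$.

Each remaining rectangle $R_i$ spans at most $2h-2$ listed columns. Its boundary spans at most four further columns that can have marks in the top or bottom side of $\partial R$: the first and last columns of $R$, and the two flanking $R_i$. The same count holds for rows. Hence

$$w(\partial R_i)\le8h+8+r/50\le r/10+16.$$

Since $22\sqrt M=0.22r$, implication (6) gives $g(R_i)=0$.

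Finally, delete the two end sites of each chosen line. The rest of $\Sigma$ is separated from $\partial R$ and has fewer than $r$ marks. By (4) and Facts 1 and 2,

$$g(R)\le4\rho\,w(\partial R)/h+g(\partial R).$$

Bound (5) now gives (7).

### 5.1.3 Summing over scales

*Proof of Lemma 5.* The unmarked sites have $g=0$, so Fact 1 gives $k\le\rho W$. This settles $r<100$. If $r\ge100$ and $W\le M$, then (6) applied to the whole lattice gives $k=0$.

Otherwise, apply balanced cuts recursively until every rectangle has at most $M$ marks. Put $M_j=(8/7)^jM$. A rectangle that is cut has **level** $j\ge0$ if its number of marks lies in $(M_j,M_{j+1}]$.

Levels strictly decrease along the recursion. The rectangles of level $j$ are therefore disjoint, and there are at most $W/M_j$ of them. Their cuts contain $O(W/\sqrt{M_j})$ marks in total.

Their boundaries lie in cuts of higher levels, and one site borders at most eight disjoint rectangles. Summing the geometric series shows that these boundaries also contain $O(W/\sqrt{M_j})$ marks, counted with multiplicity. Likewise, there are $O(W/M)$ final rectangles, and their boundaries contain $O(W/\sqrt M)$ marks.

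Unroll (4), using (5) at each cut and (7) at each final rectangle. This gives

$$2k=O(\rho)\left(\frac WM+\frac{W}{r\sqrt M}\right)=O\left(\frac{\rho W}{r^2}\right).\qquad∎$$

## 5.2 From marked sites to decoder bandwidth

*Proof of Theorem 3.* Write $z(x)\in\mathbb F_2^{2k}$ for the correct answer. Given $\tau$, the queries form a linear map $H_\tau$ of the faults. Put $A_\tau=(H_\tau,z)$, whose expected rank is at most $BT+2k$.

Let $S_1$ and $S_2$ be independent sets, each containing every position with probability $q=p/2$. Apply Lemma 1 to their union. Given $(E,\tau)$, the vector $x$ is uniform among the vectors supported in $E$ that agree with the query answers.

Define exposed positions using $S_1$ alone. Suppose that $S_2$ contains all exposed positions of a nontrivial logical operator $v$ in some slice. Then $A_\tau v\in A_\tau[E]$. Since $v$ has no syndrome, there is a vector $w$ supported in $E$ with $H_\tau w=0$ and $z(w)=z(v)\ne0$. The shift $x\mapsto x+w$ preserves the conditional distribution and changes the correct answer. The decoder then fails with conditional probability at least $1/2$.

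By Lemma 2 and Markov's inequality, with probability at least $1/2$ there are at most $2(BT+2k)/q$ exposed positions. In that event, at least $T/2$ slices each contain at most

$$W=4(B+2k/T)/q$$

of them. In each such slice, mark the sites that have an exposed position. By Lemma 5, some nontrivial logical operator acts on at most $r=C_2\sqrt{\rho W/k}$ marked sites. It therefore has at most $2\rho r$ exposed positions.

The set $S_2$ covers those positions with probability at least $q^{2\rho r}$, independently in different slices. Hence

$$\delta\ \ge\ \tfrac14\Big(1-\exp\big(-\tfrac T2q^{2\rho r}\big)\Big).$$

For $\delta\le1/8$ this implies $q^{2\rho r}\le12\delta/T$, so

$$r\ \ge\ \frac{\ln(T/12\delta)}{2\rho\ln(2/p)}.$$

Squaring and substituting the definitions of $r$ and $W$ proves the theorem. ∎

# 6 Combining the Bounds: Overall readout design and cost

Take the strawman values from [1]: $k=1000$, a step of 1 μs, and an error rate of $10^{-4}$, which we use as $p$. For long runs and small $\delta$, Theorem 2 gives a floor of about $2\times10^5$ taps per second.

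For comparison, the Gilbert–Varshamov bound [22] provides a $[[2000,1000]]$ stabilizer code that corrects 70 errors. Suppose that we read its syndrome once every 50 steps. At most 20 qubits are hit per period on average, so failure has probability at most $e^{-20}(20e/71)^{71}<2\times10^{-17}$ per period. The readout rate is 20 Mbit/s. This example assumes noiseless syndrome extraction and ignores connectivity and decoding effort. It shows that, within our model, the floor is far below the blueprint's 1–2 Tbit/s.

The results have limits. The construction in Theorem 1(b) is for memory, needs long-range gates, and has unoptimized constants. With latches we prove only the term linear in $k$. Theorem 3 is tight at fixed $p$, and we do not claim that its dependence on $p$ is optimal. It concerns a fixed code with local checks, so it does not cover nonlocal outer codes built on surface-code patches. Taps count operations, and converting them to energy requires a device model.

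Within these limits, the placement question raised by the blueprint has a precise answer. The memory of Section 4.2 runs a fixed periodic circuit, so its control stream carries no new information. Its readout cannot be removed in the same way. If a plane has at most $L$ classical output lines of bounded capacity and performs at most $A$ bounded-size nonlinear operations per step, then long-term storage requires $L+A=\Omega(pk)$. Multiplexing increases the capacity of a line, and local decoding trades lines for gates, but their combined count still grows linearly with the number of logical qubits.
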